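\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Wedge{{\textstyle\bigwedge}}
\newcommand\hV{\widehat V}
\newcommand\To{\longrightarrow}
\newcommand\into{\hookrightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{keythm}{Theorem}
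\renewcommand\thekeythm{\Alph{keythm}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{An explicit kernel for the Pfaffian--Grassmannian embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Segal and Thomas used matrix factorizations to embed the derived categories of Pfaffian linear sections, among them the general quintic threefold, into those of the dual linear sections of $\Gr(2,n)$. We give a short direct proof of their theorem in all of its cases. The kernel is written down by symplectic linear algebra and checked against the Bondal--Orlov criterion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be a generic 5-dimensional space of skew forms on $V=\C^{10}$. The 2-planes on which all of these forms vanish make up a Fano elevenfold
$$Y_1\subset\Gr:=\Gr(2,V),$$
and the degenerate forms make up a quintic threefold
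$$Y_2\subset\P(U)\cong\P^4.$$
The general quintic is of this type \cite[Proposition 8.9]{Be}. The following result was conjectured by Iliev and Manivel \cite{IM} and proved by Segal and Thomas \cite{ST}.

\begin{keythm}\label{quintic}
$D^b(Y_2)$ is equivalent to an admissible subcategory of $D^b(Y_1)$.
\end{keythm}

Their main theorem, restated as Theorem \ref{main} below, does the same for a range of values of $\dim V$ and $\dim U$. Its proof builds on \cite{ADS}. It passes through matrix factorizations on an Artin stack, grade-restriction windows, two forms of Kn\"orrer periodicity and the vanishing of a Brauer class. We give a proof of the whole theorem which needs none of these, and which quotes only textbook results.

Here is the argument for the quintic. A point $y\in Y_2$ is a form $\omega$ of rank 8, and defines a singular hyperplane section $H_y$ of $\Gr$ containing $Y_1$. Divide the exterior algebra of the symplectic space $V/\ker\omega$ by its Poisson bivector. The quotient has graded pieces of dimensions $1,8,27,48,42$, and multiplication in it defines a complex
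$$0\To\Sym^4S\To(\Sym^3S)^{\oplus8}\To(\Sym^2S)^{\oplus27}\To S^{\oplus48}\To\cO^{\oplus42}$$
on $\Gr$, where $S$ is the tautological subbundle. This resolves a simple sheaf $E_y$ which lives on $H_y$. Our functor sends $\cO_y$ to the derived restriction $F_y$ of $E_y$ from $H_y$ to $Y_1$.

By Bott's theorem there are no Exts on $\Gr$ from $E_y$ to $E_z(-j)$ for $1\le j\le9$, apart from one class in degree 8 when $j=5$. A Koszul resolution then shows that $F_y$ and $F_z$ are orthogonal for $y\ne z$. The same vanishing shows that $\Ext^*_{H_y}(E_y,E_y(-j))$ starts in degree at least $2j$ for $j<5$, and at least $2j-2$ for $5\le j\le9$. It follows that $F_y$ is simple with no negative Exts, and that
$$\Ext^{<8}_{Y_1}\big(F_y,F_y(-5)\big)=0.$$
Since $Y_1$ has dimension 11 and canonical bundle $\cO(-5)$, this is Serre dual to $\Ext^{>3}_{Y_1}(F_y,F_y)=0$. That is all the Bondal--Orlov criterion asks for.

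\medskip
The closest earlier argument is that of Borisov and C\u ald\u araru \cite{BC} for $\dim V=\dim U=7$. We follow their plan of testing a kernel on points, and Proposition \ref{orth} is their reduction of orthogonality to a vanishing on the Grassmannian. They bound the top self-Exts using Serre duality, as do Addington and Lehn \cite{AL} for Pfaffian cubic fourfolds. Both papers use the ideal sheaf of an incidence correspondence, as does Kuznetsov in his homological projective duality for $\dim V=6,7$ \cite{K2}. In those dimensions $E_y$ is a twist of that ideal sheaf (Remark \ref{small}), so our complex extends theirs and Kuznetsov's. What we add is the sheaf $E_y$ for arbitrary $\dim V$, together with the degree estimate of Lemma \ref{growth}, which lets Serre duality do its job when $Y_1$ is not Calabi--Yau.

Several other ingredients have precedents. The cohomology computation of Section \ref{bottsec} is Kuznetsov's \cite{K1}, and the bundles in it also underlie the windows of \cite{ADS,ST}; we reprove the few lines of it that we need. Our complex is of Bernstein--Gelfand--Gelfand type, in the Grassmannian form considered in \cite{GA}. It pairs symmetric powers of $S$ with primitive exterior powers, a pairing found in the work of Rennemo and Segal \cite{RS}. They use matrix factorizations to prove homological projective duality for odd $\dim V$, with partial results for even $\dim V$; see also \cite{Pi} for the even case. Finally, in a different setting, \cite{BLT} also replaces a matrix factorization argument by an explicit kernel and the Bondal--Orlov criterion.

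\section{Setup and statement of the general theorem}

We work over $\C$. Let $V$ have dimension $n$, and let $U\subset\Wedge^2V^\vee$ be a subspace of dimension $k$. The Grassmannian $\Gr=\Gr(2,V)$ has dimension $2n-4$ and canonical bundle $\cO(-n)$, where $\cO(1)=\det S^\vee$. Elements of $U$ are sections of $\cO(1)$, and we let
$$Y_1\subset\Gr$$
be their common zero locus. Put
$$r=\lfloor n/2\rfloor-1,\qquad c=\begin{cases}3&n\text{ odd},\\1&n\text{ even}.\end{cases}$$
The forms of rank at most $2r$ make up the Pfaffian variety $\Pf\subset\P(\Wedge^2V^\vee)$, which has codimension $c$. We let
$$Y_2=\Pf\cap\,\P(U).$$

\begin{thm}[{Segal--Thomas \cite[\S2]{ST}}]\label{main}
Let $k\le\min(n,10)$ when $n$ is odd, and $k\le\min(n/2,6)$ when $n$ is even. For generic $U$ there is a fully faithful functor
$$\Phi\colon D^b(Y_2)\To D^b(Y_1)$$
with both a left and a right adjoint.
\end{thm}

Theorem \ref{quintic} is the case $(n,k)=(10,5)$. As in \cite{ST}, genericity is used only to ensure the following.
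\begin{itemize}
\item[(G1)] $Y_1$ is smooth of codimension $k$ in $\Gr$. So it has dimension $2n-4-k$ and canonical bundle $\cO(k-n)$.
\item[(G2)] $Y_2$ is smooth of dimension $k-1-c$, or empty, and each of its points is a form of rank exactly $2r$.
\end{itemize}
Both follow from Bertini's theorem. Indeed the forms of rank less than $2r$ have codimension 10 for odd $n$ and 6 for even $n$, and $\Pf$ is smooth away from them. The bounds 10 and 6 play no further role.

There is nothing to prove if $Y_2$ is empty, so we assume that it is not. Then $r\ge1$ and $k\ge2$.

We will define $\Phi$ by a Fourier--Mukai kernel in $D^b(Y_1\times Y_2)$, so it will have both adjoints \cite[Proposition 5.9]{H2}. Write $F_y=\Phi(\cO_y)$. The criterion of Bondal and Orlov \cite{BO}, \cite[Proposition 7.1]{H2} states that a Fourier--Mukai functor between smooth projective varieties is fully faithful if and only if\footnote{If $Y_2$ is disconnected, apply the criterion to each component. The images of different components are orthogonal by the last line of \eqref{criterion}, because skyscraper sheaves form a spanning class and $\Phi$ has both adjoints.}
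\begin{equation}\label{criterion}
\Ext^i_{Y_1}(F_y,F_z)=\begin{cases}\C&y=z,\ i=0,\\0&y=z,\ i\notin[0,\dim Y_2],\\0&y\ne z.\end{cases}
\end{equation}
We construct the kernel in Section \ref{sheafsec} and verify \eqref{criterion} in Section \ref{orthsec}.

\section{Cohomology on the Grassmannian}\label{bottsec}

For integers $\lambda\ge\mu$, Bott's theorem \cite[Corollary 4.1.9]{We} computes the cohomology of $\Sym^{\lambda-\mu}S^\vee(\mu)$ from the sequence
\begin{equation}\label{weight}
(\lambda+n,\ \mu+n-1,\ n-2,\ \dots,\ 1).
\end{equation}
If two entries agree then there is no cohomology. Otherwise it lies in a single degree, the number of adjacent transpositions needed to make \eqref{weight} decreasing. It is then the Schur functor of $V^\vee$ whose weight is the sorted sequence minus $(n,\dots,1)$.

\begin{lem}[cf.~\cite{K1}]\label{bott}
Let $0\le a,b\le r$ and $0\le j\le n-1$. Then
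$$\RHom_{\Gr}\big(\Sym^aS,\,\Sym^bS(-j)\big)=\begin{cases}\Sym^{a-b}V^\vee&j=0,\ a\ge b,\\ \C[2-n]&n=2j,\ a=b=r,\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
By the Clebsch--Gordan rule, $\Sym^aS^\vee\otimes\Sym^bS(-j)$ is the direct sum of the bundles $\Sym^{\lambda-\mu}S^\vee(\mu)$ with
$$\lambda=a-t-j,\qquad\mu=t-b-j,\qquad0\le t\le\min(a,b).$$
These satisfy $\lambda\ge1-n$, $\mu\le0$ and $\lambda-\mu\le2r\le n-2$.

If $\mu=0$ then $j=0$ and $t=b\le a$, and we get $\Sym^{a-b}V^\vee$ in degree 0. If $2-n\le\mu\le-1$, the second entry of \eqref{weight} is repeated. If $\mu\le1-n$ then $1-n\le\lambda\le-1$, so the first entry is repeated unless $\lambda=-1$. In that case $\lambda-\mu\ge n-2$, which forces $n=2r+2$, $a=b=r$, $t=0$ and $j=n/2$. The sequence is then $(n-1,0,n-2,\dots,1)$, which gives $\C$ in degree $n-2$.
\end{proof}

\section{Sheaves arising from degenerate two-forms}\label{sheafsec}

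\subsection{Three standard facts}
Negative exterior powers are taken to be zero.

\smallskip\noindent\emph{Hard Lefschetz} \cite[Proposition 1.2.30]{H1}. If $W$ is a vector space of dimension $2m$ and $\theta\in\Wedge^2W$ is non-degenerate, then
\begin{equation}\label{HL}
\theta^i\colon\Wedge^{m-i}W\To\Wedge^{m+i}W\quad\text{is an isomorphism for all }i\ge0.
\end{equation}
In particular $\theta$ is injective on $\Wedge^aW$ for $a<m$.

\smallskip\noindent\emph{Koszul complexes.} A map of vector bundles $S\to W$ gives complexes
$$\cK_m=\big[\Sym^mS\To W\otimes\Sym^{m-1}S\To\cdots\To\Wedge^mW\big]$$
in degrees $-m,\dots,0$, with differential
\begin{equation}\label{diff}
\alpha\otimes s_1\cdots s_b\ \longmapsto\ \sum_i(s_i\wedge\alpha)\otimes s_1\cdots\widehat{s_i}\cdots s_b.
\end{equation}
Where $S$ is a subbundle of $W$, the complex $\cK_m$ resolves $\Wedge^m(W/S)$. (Split $W$ locally to reduce to the usual Koszul complex, which is the case $W=S$.)

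\smallskip\noindent\emph{The acyclicity lemma} of Peskine and Szpiro. On a smooth variety, take a complex of vector bundles in degrees $-r,\dots,0$. If it is exact in negative degrees outside a closed subset of codimension at least $r$, then it is exact in negative degrees everywhere. (This is \cite[Lemma 20.11]{Ei}, applied at a generic point of the support of the negative cohomology.)

\subsection{A single form}
Fix $y=[\omega]\in Y_2$, and let $H_y\subset\Gr$ be the divisor of $\omega$. The quotient $\hV=V/\ker\omega$ is symplectic of dimension $2r$. Its Poisson bivector is
$$\theta=\sum_ie_i\wedge f_i\ \in\ \Wedge^2\hV,$$
where $e_i,f_i$ is any symplectic basis, with $\omega(e_i,f_j)=\delta_{ij}$. Form the graded algebra
$$M=\Wedge^\bullet\hV\big/(\theta),\qquad M^a=\Wedge^a\hV\big/\,\theta\wedge\Wedge^{a-2}\hV.$$
Using the map $S\to V\to\hV$, the formula \eqref{diff} defines a complex
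\begin{equation}\label{complex}
C_y=\big[\Sym^rS\To M^1\otimes\Sym^{r-1}S\To\cdots\To M^{r-1}\otimes S\To M^r\otimes\cO\big]
\end{equation}
on $\Gr$, in degrees $-r,\dots,0$. Let $E_y$ be the cokernel of its last map.

\begin{prop}\label{sheaf}\mbox{}
\begin{itemize}
\item[(a)] $C_y$ is a resolution of $E_y$.
\item[(b)] The equation of $H_y$ annihilates $E_y$, so $E_y$ is a coherent sheaf on $H_y$.
\item[(c)] $\Hom(E_y,E_y)=\C$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The planes which meet $\ker\omega$ non-trivially form a closed subset of dimension $(n-2r-1)+(n-2)$. Its codimension is $2r-1\ge r$. By the acyclicity lemma we may work on its complement, where $S$ is a subbundle of $\hV\otimes\cO$. Let $Q$ be the quotient bundle, of rank $2r-2$.

By \eqref{HL} we have a short exact sequence of complexes
$$0\To\cK_{r-2}\stackrel{\theta}{\To}\cK_r\To C_y\To0.$$
So on this open set $C_y$ is quasi-isomorphic to
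\begin{equation}\label{twoterm}
\Wedge^{r-2}Q\stackrel{\theta}{\To}\Wedge^rQ
\end{equation}
in degrees $-1,0$. At a plane $P\notin H_y$ we have $\hV=P\oplus P^\perp$, and the image of $\theta$ in $\Wedge^2(\hV/P)$ is the Poisson bivector of $P^\perp$. This is non-degenerate, so \eqref{twoterm} is an isomorphism at $P$ by \eqref{HL}. A map of vector bundles which is generically an isomorphism is injective.

(b) Let $s,t$ be a local frame of $S$, and use the same letters for their images in $\hV\otimes\cO$. Then $H_y$ has local equation $\omega(s,t)$, and $E_y$ is the degree $r$ part of $(\Wedge^\bullet\hV\otimes\cO)/(s,t,\theta)$. Since $\theta^2\colon\Wedge^{r-2}\hV\to\Wedge^{r+2}\hV$ is onto, every class in $M^r$ has a representative $\alpha$ with $\theta\wedge\alpha=0$. Such elements therefore generate $E_y$.

Let $\partial_s$ be the odd derivation of $\Wedge^\bullet\hV\otimes\cO$ given on vectors by $\partial_sv=\omega(v,s)$, and similarly for $\partial_t$. We have $\partial_s\theta=s$ and $\partial_t\theta=t$. So for $\alpha$ as above,
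$$0=\partial_t\partial_s(\theta\wedge\alpha)=\omega(s,t)\,\alpha-s\wedge\partial_t\alpha+t\wedge\partial_s\alpha+\theta\wedge\partial_t\partial_s\alpha.$$
Hence $\omega(s,t)\,\alpha$ is zero in $E_y$.

(c) We use the case $j=0$ of Lemma \ref{bott}. There are no higher Exts between the terms of $C_y$, so $\Hom(E_y,E_y)$ is the space of chain maps $C_y\to C_y$ modulo homotopy. There are no homotopies, as $\Hom(\Sym^aS,\Sym^{a+1}S)=0$ for $a<r$. Since $\End(\Sym^aS)=\C$, a chain map is given by linear maps $g_a\in\End(M^a)$ for $0\le a\le r$.

Take $a<r$, $m\in M^a$ and $0\ne v\in V$. At a plane containing $v$, the differential sends $m\otimes v^{r-a}$ to $(r-a)(v\wedge m)\otimes v^{r-a-1}$. Therefore
$$g_{a+1}(v\wedge m)=v\wedge g_a(m).$$
As $M^0=\C$ and $V$ generates $M$, every $g_a$ is multiplication by the scalar $g_0$.
\end{proof}

We write $E_y$ both for the sheaf on $H_y$ and for its pushforward to $\Gr$. The subscript on $\Ext$ or $\RHom$ will show which is meant.

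\begin{lem}\label{vanish}
For $y,z\in Y_2$ and $1\le j\le n-1$,
$$\RHom_{\Gr}\big(E_y,E_z(-j)\big)=\begin{cases}\C[2-n]&n=2j,\\0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
Replace the sheaves by $C_y$ and $C_z(-j)$. By Lemma \ref{bott} no pair of terms contributes, except for $\Sym^rS$ and $\Sym^rS(-j)$ when $n=2j$. Both of these sit in degree $-r$.
\end{proof}

\subsection{The kernel}
By (G2) the spaces $\hV$ form a vector bundle on $Y_2$. Rescaling $\omega$ rescales $\theta$ but does not change the ideal $(\theta)$, so the spaces $M^a$ form vector bundles too. Thus \eqref{complex} defines a complex of vector bundles $\cC$ on $\Gr\times Y_2$, whose restriction to $\Gr\times\{y\}$ is $C_y$. The divisors $H_y$ form a divisor $\cH\subset\Gr\times Y_2$, flat over $Y_2$.

Locally on $Y_2$ we can choose a representative $\omega$ and a symplectic frame of $\hV$. The proofs of Proposition \ref{sheaf}(a) and (b) then apply unchanged on $\Gr\times Y_2$, and show that $\cC$ resolves a coherent sheaf $\cE$ on $\cH$. This resolution stays exact on every fibre, so $\cE$ is flat over $Y_2$ with fibres $E_y$.

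By (G1), any basis of $U$ is a regular sequence along $Y_1$. So the inclusion
$$\iota\colon Y_1\times Y_2\into\cH$$
is a regular embedding, of codimension $k-1$, and $L\iota^*\cE$ is a bounded complex. We define $\Phi$ to be the Fourier--Mukai functor with kernel
$$L\iota^*\cE\ \in\ D^b(Y_1\times Y_2).$$
Because $\cH$ and $\cE$ are flat over $Y_2$, the object $F_y=\Phi(\cO_y)$ is the derived restriction of $E_y$ \emph{from $H_y$} to $Y_1$.

\section{Orthonormality}\label{orthsec}

All restrictions in this section are derived. Let $Z\subset\Gr$ be the zero locus of a subspace $U'\subset U$ of codimension $d$. By (G1) and the ampleness of $\cO(1)$, it is a complete intersection, and $Y_1$ is cut out of it by a regular sequence of $d$ sections of $\cO(1)$. For $A,B\in D^b(Z)$ we have
$$\RHom_{Y_1}(A|_{Y_1},B|_{Y_1})=\RHom_Z(A,\,B\otimes^L\cO_{Y_1}).$$
So the Koszul resolution of $\cO_{Y_1}$ gives a spectral sequence
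\begin{equation}\label{ss}
\Wedge^j(U/U')\otimes\Ext^q_Z\big(A,B(-j)\big)\ \Longrightarrow\ \Ext^{q-j}_{Y_1}(A|_{Y_1},B|_{Y_1}),\qquad0\le j\le d,
\end{equation}
whose differentials decrease $j$.

\subsection{Distinct points}

\begin{prop}\label{orth}
If $y\ne z$ then $\RHom_{Y_1}(F_y,F_z)=0$.
\end{prop}

\begin{proof}
Take $Z=H_y\cap H_z$, so $d=k-2$. Let $A$ and $B$ be the restrictions to $Z$ of $E_y$ from $H_y$ and of $E_z$ from $H_z$. They restrict further to $F_y$ and $F_z$.

Let $u\colon Z\into H_z$ be the inclusion. The divisors $H_y$ and $H_z$ are Tor-independent, so pushing $E_y$ forward to $\Gr$ and restricting to $H_z$ gives $u_*A$. Also $Z$ is the Cartier divisor of a section of $\cO(1)$ on $H_z$, so the right adjoint of $u_*$ is $Lu^*(\,\cdot\,)(1)[-1]$. Therefore
\begin{align*}
\RHom_{\Gr}\big(E_y,E_z(-j-1)\big)&=\RHom_{H_z}\big(u_*A,E_z(-j-1)\big)\\
&=\RHom_Z\big(A,B(-j)\big)[-1].
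\end{align*}
For $0\le j\le k-2$ we have $1\le j+1<k$, where $k\le n$ for odd $n$ and $k\le n/2$ for even $n$. So the left hand side vanishes by Lemma \ref{vanish}, and every term of \eqref{ss} is zero.
\end{proof}

\subsection{A single point}
Now fix $y$ and write $H,E,F$ for $H_y,E_y,F_y$.

\begin{lem}\label{growth}
Let $0\le j\le n-1$. Then $\Ext^q_H(E,E(-j))=0$
\begin{itemize}
\item[(i)] for $q<2j$, if $n$ is odd or $j<n/2$;
\item[(ii)] for $q<2j-2$, if $n$ is even and $j\ge n/2$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $j$. The case $j=0$ holds because $E$ is a sheaf.

Let $h\colon H\into\Gr$ be the inclusion. The complex $Lh^*h_*E$ has cohomology sheaves $E$ in degree 0 and $E(-1)$ in degree $-1$, so there is an exact triangle
$$Lh^*h_*E\To E\To E(-1)[2].$$
Taking Homs into $E(-j)[q]$ gives the exact sequence
$$\Ext^{q-2}_H\big(E,E(1-j)\big)\To\Ext^q_H\big(E,E(-j)\big)\To\Ext^q_{\Gr}\big(E,E(-j)\big).$$
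For $j\ge1$, Lemma \ref{vanish} says that the last group is zero unless $n=2j$ and $q=2j-2$. So the bound goes up by 2 at each step, except at $j=n/2$, where it stays at $n-2$.
\end{proof}

\begin{prop}\label{normal}
We have $\Hom_{Y_1}(F,F)=\C$, and $\Ext^i_{Y_1}(F,F)=0$ for $i<0$ and for $i>\dim Y_2$.
\end{prop}

\begin{proof}
We apply \eqref{ss} twice with $Z=H$, so $0\le j\le k-1$.

First take $A=B=E$. All of these $j$ are covered by Lemma \ref{growth}(i), so a nonzero term has total degree $q-j\ge j$. The only one of total degree $\le0$ is therefore $\Hom_H(E,E)$, at $j=q=0$. It survives, and it is $\C$ by Proposition \ref{sheaf}(c). This proves the claims for $i\le0$.

Next take $A=E$ and $B=E(k-n)$. The terms now involve $\Ext^q_H(E,E(-l))$ for $l=n-k+j$, and $0\le l\le n-1$. Note that $3-c$ is 0 for odd $n$ and 2 for even $n$. So by Lemma \ref{growth} a nonzero term has $q\ge2l-(3-c)$, and its total degree is at least $2(n-k)-3+c$. Hence
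$$\Ext^p_{Y_1}\big(F,F(k-n)\big)=0\qquad\text{for }p<2(n-k)-3+c.$$
By (G1), Serre duality on $Y_1$ reads
$$\Ext^i_{Y_1}(F,F)\cong\Ext^{2n-4-k-i}_{Y_1}\big(F,F(k-n)\big)^\vee.$$
This vanishes when $2n-4-k-i<2(n-k)-3+c$, that is, when
$$i>k-1-c=\dim Y_2.\qedhere$$
\end{proof}

Propositions \ref{orth} and \ref{normal} together are the criterion \eqref{criterion}. This completes the proof of Theorem \ref{main}.

\begin{rem}\label{small}
Suppose $r=2$, so $n=6$ or $7$, and let $\Sigma\subset H_y$ be the Schubert variety of planes meeting $\ker\omega$. Under $\Wedge^a\hV\cong\Wedge^{4-a}\hV^\vee$, the complex $\cK_2$ is the Eagon--Northcott resolution of $\mathcal I_{\Sigma/\Gr}(1)$, and $\theta$ corresponds to a multiple of the section $\omega$. So $E_y\cong\mathcal I_{\Sigma/H_y}(1)$, and for $n=k=7$ we recover the objects of \cite{BC} up to a twist. For larger $r$ we do not get an ideal sheaf. In the case of the quintic, the first Chern class of \eqref{complex} shows that $E_y$ has rank 5 on $H_y$.
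\end{rem}

\begin{rem}
Let $0\le a\le r$, with $a<r$ if $n$ is even, and let $1\le m\le n-k$. Lemma \ref{bott}, the resolution \eqref{complex} and \eqref{ss} with $Z=H_y$ give
$$\RHom_{Y_1}\big(\Sym^aS(m),F_y\big)=0$$
for all $y$. So these bundles lie in the left orthogonal to the image of $\Phi$. For the quintic they are, up to a twist, the 20 bundles which appear in \cite{ST}. As in that paper, we do not prove that they generate the orthogonal. Nor have we compared $\Phi$ with the functor constructed there.
\end{rem}

\end{document}
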